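\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cdet}{cdet}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\CC}{\mathbb C}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Lc}{\mathcal L}
\newcommand{\E}{\mathsf E}
\newcommand{\trp}{\,{}^t\!}
\newcommand{\piq}{\hat\pi}
\newcommand{\piqt}{\hat{\tilde\pi}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{$(\gl_M,\gl_N)$-Duality in Gaudin Models\\ with Irregular Singularities via Plane Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

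\begin{abstract}
We give a short proof of the $(\gl_M,\gl_N)$-duality of Vicedo and Young for quantum Gaudin models with irregular singularities. Applied to a plane wave, the generating operator of the integrals of motion returns the classical spectral polynomial, because a certain first derivative is symmetric in two row indices. The quantum duality thereby reduces to the identity $\det(1-UV)=\det(1-VU)$ for matrices with commuting entries. The proof needs no Manin matrices, and no property of the column determinant beyond its definition.

\medskip
\noindent\emph{Key words:} Gaudin models; dualities; irregular singularities; normal ordering

\noindent\emph{Mathematics Subject Classification:} 17B80; 81R12; 15A15
\end{abstract}

\section{Introduction}

Fix complex square matrices $A$ and $B$, of sizes $M$ and $N$. Let $X=(x^a_i)$ be an $M\times N$ matrix of commuting variables and $D=(\partial^a_i)$ the matrix of derivatives $\partial^a_i=\partial/\partial x^a_i$. Consider the operators
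\begin{subequations}\label{LR}
\begin{align}
L&\coloneqq\det(z-B)\,\cdet\big(\partial_z-A-X(z-B)^{-1}\trp D\big),\\
R&\coloneqq\det(\partial_z-A)\,\cdet\big(z-B-\trp D(\partial_z-A)^{-1}X\big),
\end{align}
\end{subequations}
where $\cdet$ is the column determinant. When $A$ and $B$ have one Jordan block for each eigenvalue, the coefficients of $L$ generate the integrals of motion of a $\gl_M$-Gaudin model realised in free bosons, and those of $R$ do the same for a $\gl_N$-Gaudin model \cite{MTV1,T,VY}. Non-trivial Jordan blocks produce poles of higher order, that is, irregular singularities \cite{FFT}.

The main theorem of Vicedo and Young \cite[Theorem~4.8]{VY} states that
\begin{gather*}
L=R
\end{gather*}
as polynomial differential operators. The two models therefore have the same integrals of motion. For diagonal $A$ and $B$ this duality is due to Mukhin, Tarasov and Varchenko \cite{MTV}, and its classical version originates in \cite{AHH,Har}. In this paper we give an elementary proof of the general case. See Theorem~\ref{thm: quantum} below.

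The proof in \cite{VY}, like an earlier argument of Chervov and Falqui \cite[Proposition~8]{CF}, passes through an auxiliary Manin matrix of size $M+N$. It imports two results from \cite{CFR}: the column determinant of a Manin matrix is alternating in the columns, and it is unchanged under right multiplication by a block unitriangular matrix with noncommuting entries. From these it derives two noncommutative Schur complement formulae. The extension to Lie superalgebras by Cheong and Lam \cite{CL}, which builds on \cite{HM}, also relies on Manin matrices.

We need none of these results, and we never commute two entries of a quantum Lax matrix with each other. Instead, we apply the column determinant to the plane wave
\begin{gather}\label{wave}
\Psi\coloneqq\exp\Big(z\lambda+\sum_{a,i}x^a_ip^a_i\Big).
\end{gather}
The $(a,b)$ entry of the matrix in $L$ sends $f\Psi$ to $(K_{ab}f+v_{ab}(f))\Psi$, where $K$ is the corresponding classical matrix and $v_{ab}$ is a vector field. One differentiation gives
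\begin{gather*}
v_{ab}(K_{cd})=\delta_{ab}Q_{cd}+\delta_{cb}Q_{ad}
\end{gather*}
for a certain matrix $Q$. This is symmetric in the row indices $a$ and $c$. So the vector fields drop out of the alternating sum, leaving $\det K$. The same statement, read in the variables $(\lambda,p)$, takes care of $R$. It then only remains to compare two ordinary determinants.

The closest earlier argument is that of \cite[Theorem~2.1]{MTV}, to which we owe the idea of reducing the duality to its classical limit by normal ordering. There, for diagonal $A$ and $B$, the determinant is expanded into products labelled by a permutation and two auxiliary maps, and two families of reordering terms are cancelled in pairs. The normal ordering formula for general $A$ and $B$ is obtained from Manin matrices in \cite[Proposition~8]{CF}. Thus the statement of our Lemma~\ref{lem: wave} is not new. Our contribution is to replace both arguments by the symmetry above, which requires no expansion of the entries and is insensitive to Jordan blocks, and to treat the oppositely ordered operator $R$ with the same lemma. Cancellation arguments for the usual Capelli identity can be found in \cite{CSS,FZ}. The anti-homomorphism attached to $\Psi$ is standard in the bispectral problem \cite{W}, and the factor $e^{z\lambda}$ already appears in \cite[Section~2.3]{MTV}.

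Section~\ref{sec: models} recalls the models of \cite{VY} and puts their Lax matrices in the form used in \eqref{LR}. Section~\ref{sec: classical} records the classical identity, and Section~\ref{sec: quantum} proves the theorem. We do not discuss the classical fermionic and cyclotomic variants also found in \cite{VY}.

\section{Gaudin models and their bosonic realisation}\label{sec: models}

\subsection{Lie algebras and Lax matrices}

Choose distinct points $z_1,\dots,z_n\in\CC$ with multiplicities $\tau_k\geq1$ adding up to $N$, and distinct points $\lambda_1,\dots,\lambda_m\in\CC$ with multiplicities $\tilde\tau_c\geq 1$ adding up to $M$. To the divisors $\D=\sum_k\tau_k\cdot z_k+2\cdot\infty$ and $\tilde\D=\sum_c\tilde\tau_c\cdot\lambda_c+2\cdot\infty$ one attaches the Lie algebras
\begin{gather*}
\gl_M^\D\coloneqq\gl_M^{\rm com}\oplus\bigoplus_{k=1}^n\gl_M[\varepsilon]/\varepsilon^{\tau_k},\qquad
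\gl_N^{\tilde\D}\coloneqq\gl_N^{\rm com}\oplus\bigoplus_{c=1}^m\gl_N[\varepsilon]/\varepsilon^{\tilde\tau_c},
\end{gather*}
where ``com'' indicates the zero bracket. Let $\E_{ab}$ be the standard basis of $\gl_M$. We write $\E^{(\infty)}_{ab}$ for its copy in $\gl_M^{\rm com}$, and $\E^{(z_k)}_{ab[r]}$ for $\E_{ab}\varepsilon^r$ in the $k$th summand. The elements $\tilde\E^{(\infty)}_{ij}$ and $\tilde\E^{(\lambda_c)}_{ij[s]}$ of $\gl_N^{\tilde\D}$ are defined in the same way. The two Lax matrices have entries
\begin{gather*}
\Lc^\D(z)_{ba}\coloneqq\E^{(\infty)}_{ab}+\sum_{k=1}^n\sum_{r=0}^{\tau_k-1}\frac{\E^{(z_k)}_{ab[r]}}{(z-z_k)^{r+1}},\qquad
\Lc^{\tilde\D}(\lambda)_{ji}\coloneqq\tilde\E^{(\infty)}_{ij}+\sum_{c=1}^m\sum_{s=0}^{\tilde\tau_c-1}\frac{\tilde\E^{(\lambda_c)}_{ij[s]}}{(\lambda-\lambda_c)^{s+1}}.
\end{gather*}

\subsection{Bosonic realisation}\label{sec: realisation}

Let $\U$ be the Weyl algebra generated by the $x^a_i$ and $\partial^a_i$, for $1\leq a\leq M$ and $1\leq i\leq N$. Let $A$ be the Jordan matrix whose $c$th block has size $\tilde\tau_c$, eigenvalue $\lambda_c$ and $1$'s just above the diagonal. Let $B$ be the Jordan matrix whose $k$th block has size $\tau_k$, eigenvalue $z_k$ and $1$'s just below the diagonal. Put $\nu_k\coloneqq\sum_{l<k}\tau_l$ and $\tilde\nu_c\coloneqq\sum_{d<c}\tilde\tau_d$. The realisations considered in \cite{VY} are
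\begin{alignat*}{2}
\piq\big(\E^{(\infty)}_{ab}\big)&=A_{ab},\qquad&
\piq\big(\E^{(z_k)}_{ab[r]}\big)&=\sum_{u=\nu_k+1}^{\nu_k+\tau_k-r}x^a_{u+r}\partial^b_u,\\
\piqt\big(\tilde\E^{(\infty)}_{ij}\big)&=B_{ji},\qquad&
\piqt\big(\tilde\E^{(\lambda_c)}_{ij[s]}\big)&=\sum_{u=\tilde\nu_c+1}^{\tilde\nu_c+\tilde\tau_c-s}\partial^u_jx^{u+s}_i.
\end{alignat*}
The following facts belong to the set-up of \cite{VY}. We verify them for completeness.

\begin{Lemma}\label{lem: realisation}
These formulae define homomorphisms $\piq\colon U\big(\gl_M^\D\big)\to\U$ and $\piqt\colon U\big(\gl_N^{\tilde\D}\big)\to\U$, and
\begin{gather*}
\piq\big(\trp\Lc^\D(z)\big)=A+X(z-B)^{-1}\trp D,\qquad
\piqt\big(\Lc^{\tilde\D}(\lambda)\big)=B+\trp D(\lambda-A)^{-1}X.
\end{gather*}
\end{Lemma}

\begin{proof}
Let $S_{k,r}$ be the $N\times N$ matrix with $1$ in the positions $(u+r,u)$ for $\nu_k<u\leq\nu_k+\tau_k-r$, and $0$ elsewhere. Then $\piq\big(\E^{(z_k)}_{ab[r]}\big)=(XS_{k,r}\trp D)_{ab}$. We have $S_{k,r}S_{l,s}=\delta_{kl}S_{k,r+s}$, and $S_{k,r}=0$ for $r\geq\tau_k$. Since
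\begin{gather*}
\big[(XS\trp D)_{ab},(XS'\trp D)_{cd}\big]=\delta_{bc}(XSS'\trp D)_{ad}-\delta_{ad}(XS'S\trp D)_{cb}
\end{gather*}
for constant matrices $S$ and $S'$, the map $\piq$ is a homomorphism. The first Lax matrix formula follows from the geometric series $(z-B)^{-1}=\sum_{k,r}(z-z_k)^{-r-1}S_{k,r}$.

Next, $\partial^u_jx^{u+s}_i=x^{u+s}_i\partial^u_j+\delta_{s0}\delta_{ij}$. So $\piqt$ is a map of the same form, with upper and lower indices exchanged, plus a scalar-valued map which vanishes on commutators. It is therefore a homomorphism. The second formula holds because the $c$th block of $(\lambda-A)^{-1}$ is upper triangular, with $(\lambda-\lambda_c)^{-s-1}$ in the positions $(u,u+s)$.
\end{proof}

\section{Classical $(\gl_M,\gl_N)$-duality}\label{sec: classical}

Here and in Section~\ref{sec: waves} the complex matrices $A$ and $B$ are arbitrary. Let $P=(p^a_i)$ be a second $M\times N$ matrix of commuting variables, and let $\Pc\coloneqq\CC[x^a_i,p^a_i]$. Set
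\begin{gather*}
Z\coloneqq z-B,\qquad\Lambda\coloneqq\lambda-A,\qquad
K\coloneqq\Lambda-XZ^{-1}\trp P,\qquad
\tilde K\coloneqq Z-\trp P\Lambda^{-1}X.
\end{gather*}
The classical duality, see \cite{AHH} and \cite[Theorem~3.2]{VY}, is the following identity.

\begin{Proposition}\label{prop: classical}
We have $\det Z\det K=\det\Lambda\det\tilde K$. The common value $F$ lies in $\Pc[z,\lambda]$.
\end{Proposition}

\begin{proof}
Take $U=\Lambda^{-1}X$ and $V=Z^{-1}\trp P$ in Sylvester's identity $\det(1-UV)=\det(1-VU)$, and multiply by $\det Z\det\Lambda$. As a polynomial in the $x^a_i$ and $p^a_i$, the result has coefficients in $\CC(z)[\lambda]\cap\CC(\lambda)[z]=\CC[z,\lambda]$.
\end{proof}

\section{Quantum $(\gl_M,\gl_N)$-duality}\label{sec: quantum}

\subsection{Plane waves}\label{sec: waves}

The column determinant of an $\ell\times\ell$ matrix $C$ over an associative algebra, and its reversed version, are
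\begin{gather*}
\cdet C\coloneqq\sum_{\sigma\in S_\ell}\sgn(\sigma)\,C_{\sigma(1)1}\cdots C_{\sigma(\ell)\ell},\qquad
\cdet'C\coloneqq\sum_{\sigma\in S_\ell}\sgn(\sigma)\,C_{\sigma(\ell)\ell}\cdots C_{\sigma(1)1}.
\end{gather*}
Differential operators will act on functions $f\Psi$, where $\Psi$ is the plane wave \eqref{wave} and $f$ is rational in all the variables.

\begin{Lemma}\label{lem: wave}
The matrix $G\coloneqq\partial_z-A-XZ^{-1}\trp D$ satisfies
\begin{gather*}
(\cdet G)\Psi=(\cdet'G)\Psi=(\det K)\Psi.
\end{gather*}
\end{Lemma}

\begin{proof}
By the Leibniz rule,
\begin{gather}\label{leibniz}
G_{ab}(f\Psi)=\big(K_{ab}f+v_{ab}(f)\big)\Psi,\qquad\text{where}\quad
v_{ab}\coloneqq\delta_{ab}\partial_z-\sum_j\big(XZ^{-1}\big)_{aj}\partial^b_j.
\end{gather}
Put $Q\coloneqq XZ^{-2}\trp P$. Then $\partial_z(K_{cd})=Q_{cd}$ and $\partial^b_j(K_{cd})=-\delta_{cb}\big(Z^{-1}\trp P\big)_{jd}$. Hence
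\begin{gather}\label{symmetry}
v_{ab}(K_{cd})=\delta_{ab}Q_{cd}+\delta_{cb}Q_{ad},
\end{gather}
which is symmetric in $a$ and $c$.

We now replace $G$ by $K$ one column at a time. For $0\leq k\leq M$ let
\begin{gather*}
T_k\coloneqq\sum_{\sigma\in S_M}\sgn(\sigma)\,G_{\sigma(1)1}\cdots G_{\sigma(k)k}\bigg(\Psi\prod_{j>k}K_{\sigma(j)j}\bigg).
\end{gather*}
For $k\geq1$, applying \eqref{leibniz} to $G_{\sigma(k)k}$ gives
\begin{gather*}
T_k-T_{k-1}=\sum_{l>k}\sum_{\sigma\in S_M}\sgn(\sigma)\,G_{\sigma(1)1}\cdots G_{\sigma(k-1),k-1}\bigg(\Psi\,v_{\sigma(k)k}\big(K_{\sigma(l)l}\big)\prod_{j>k,\ j\neq l}K_{\sigma(j)j}\bigg).
\end{gather*}
By \eqref{symmetry}, exchanging the values $\sigma(k)$ and $\sigma(l)$ changes nothing in a summand except $\sgn(\sigma)$. So each inner sum vanishes, and $(\cdet G)\Psi=T_M=T_0=(\det K)\Psi$.

Finally, relabelling the indices by $a\mapsto M+1-a$ turns $\cdet$ into $\cdet'$ and preserves $\det K$ and $\Psi$. Since $A$ is arbitrary, the claim for $\cdet'$ follows.
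\end{proof}

\subsection{Quantum Gaudin algebras}

Write $\U(z)[\partial_z]\coloneqq\U\otimes\CC(z)[\partial_z]$ and $\U(\partial_z)[z]\coloneqq\U\otimes\CC(\partial_z)[z]$. The relations in the second factors are $[\partial_z,g(z)]=g'(z)$ and $[g(\partial_z),z]=g'(\partial_z)$ respectively, for rational $g$. Both algebras contain the algebra $\U[z,\partial_z]$ of polynomial differential operators.

In either algebra, moving derivatives to the right brings an element to the form
\begin{gather*}
T=\sum_\alpha f_\alpha(z,x)\,g_\alpha(\partial_z,\partial).
\end{gather*}
Its \emph{normal symbol} is the function $\sum_\alpha f_\alpha(z,x)g_\alpha(\lambda,p)$. An element of either algebra is determined by its symbol, and lies in $\U[z,\partial_z]$ exactly when the symbol is a polynomial.

Following \cite[Section~4.2]{VY}, the Gaudin algebras $\mathscr Z\big(\gl_M^\D\big)\subset U\big(\gl_M^\D\big)$ and $\mathscr Z\big(\gl_N^{\tilde\D}\big)\subset U\big(\gl_N^{\tilde\D}\big)$ are generated by the coefficients of the two operators to which $\piq$ and $\piqt$ are applied below. Coefficients are taken in the partial fraction bases of $\CC(z)[\partial_z]$ and $\CC(\partial_z)[z]$.

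\begin{Theorem}[{\cite[Theorem~4.8]{VY}}]\label{thm: quantum}
The operators
\begin{gather*}
\piq\bigg(\prod_{k=1}^n(z-z_k)^{\tau_k}\cdet\big(\partial_z-\trp\Lc^\D(z)\big)\bigg)
\quad\text{and}\quad
\piqt\bigg(\prod_{c=1}^m(\partial_z-\lambda_c)^{\tilde\tau_c}\cdet\big(z-\Lc^{\tilde\D}(\partial_z)\big)\bigg)
\end{gather*}
belong to $\U[z,\partial_z]$ and are equal. In particular, $\piq\big(\mathscr Z\big(\gl_M^\D\big)\big)=\piqt\big(\mathscr Z\big(\gl_N^{\tilde\D}\big)\big)$.
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem: realisation} these are the operators $L$ and $R$ of \eqref{LR}. We show that both have as normal symbol the polynomial $F$ of Proposition~\ref{prop: classical}. The symbol of $L$ is $\Psi^{-1}L\Psi$, which equals $\det Z\det K=F$ by Lemma~\ref{lem: wave}.

To find the symbol of $R$, we differentiate $\Psi$ in the other variables. Let $\tilde D$ be the $M\times N$ matrix with entries $\tilde\partial^a_i\coloneqq\partial/\partial p^a_i$. The assignment
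\begin{gather*}
z^*=\partial_\lambda,\qquad g(\partial_z)^*=g(\lambda),\qquad(x^a_i)^*=\tilde\partial^a_i,\qquad(\partial^a_i)^*=p^a_i
\end{gather*}
reverses the defining relations of $\U(\partial_z)[z]$, and so extends to an anti-homomorphism. It sends $f(z,x)g(\partial_z,\partial)$ to $g(\lambda,p)f\big(\partial_\lambda,\tilde\partial\big)$, which takes $\Psi$ to $f(z,x)g(\lambda,p)\Psi$. Hence the symbol of $R$ is $\Psi^{-1}R^*\Psi$.

Put $H\coloneqq z-B-\trp D(\partial_z-A)^{-1}X$ and $\tilde G\coloneqq\partial_\lambda-B-\trp P\Lambda^{-1}\tilde D$. Then
\begin{gather*}
(H_{ij})^*=\delta_{ij}\partial_\lambda-B_{ij}-\sum_{a,b}\tilde\partial^b_j\big(\Lambda^{-1}\big)_{ab}\,p^a_i=\tilde G_{ij}-\delta_{ij}\tr\Lambda^{-1}.
\end{gather*}
Now $\tr\Lambda^{-1}$ is the logarithmic derivative of $\det\Lambda$ with respect to $\lambda$. So, as operators,
\begin{gather*}
(H_{ij})^*\circ\det\Lambda=\det\Lambda\circ\tilde G_{ij},
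\end{gather*}
and therefore
\begin{gather*}
R^*=\sum_{\sigma\in S_N}\sgn(\sigma)\,(H_{\sigma(N)N})^*\cdots(H_{\sigma(1)1})^*\circ\det\Lambda=\det\Lambda\circ\cdet'\tilde G.
\end{gather*}
The exchange $(M,A,z,X)\leftrightarrow(N,B,\lambda,\trp P)$ fixes $\Psi$ and turns $G$, $K$ into $\tilde G$, $\tilde K$. Lemma~\ref{lem: wave} thus gives $\Psi^{-1}R^*\Psi=\det\Lambda\det\tilde K=F$. We conclude that $L=R\in\U[z,\partial_z]$.

The last assertion follows because the span in $\U$ of the coefficients of an operator does not depend on the basis in which it is expanded.
\end{proof}

\begin{Remark}
The Jordan form entered only through Lemma~\ref{lem: realisation}. For arbitrary complex matrices $A$ and $B$, the same proof shows that $L$ and $R$ both equal the normal ordering of the classical spectral polynomial $F$. For diagonal $A$ and $B$, expanding $F$ in minors of $X$ and $P$ recovers the generalised Capelli identity of \cite[Theorem~2.1]{MTV}.
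\end{Remark}

\end{document}
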